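\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Periods of growth]{Periods of growth for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sphere sizes of a non-elementary hyperbolic group are asymptotic to an exponential function times a periodic one, with a period bounded independently of the generating set. The period is always one if the group has large injectivity radius. In contrast, we construct a torsion-free hyperbolic group with a generating set for which the ratio of consecutive sphere sizes has no limit.
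\end{abstract}

\maketitle

\section{Introduction}

Consider a non-elementary hyperbolic group $\G$ with a finite symmetric generating set $S$. Write $\bS_n$ for the sphere of radius $n$ in the word metric and $\lambda:=\lim_n(\#\bS_n)^{1/n}>1$ for the growth rate. By Cannon \cite{Cannon}, the elements of $\G$ are coded by the paths in a finite directed graph, called a strongly Markov structure. Together with an estimate of Coornaert \cite{Coornaert}, this gives
\begin{equation}\label{Eq:growth}
\#\bS_n=c_n\lambda^n+O(\lambda_0^n),
\end{equation}
where $\lambda_0<\lambda$ and $(c_n)$ is a positive periodic sequence. The periodicity comes from the periods of the maximal components of the graph (Section \ref{Sec:Markov}), and it does occur. For $\Z/2\ast\Z/3$, generated by the nontrivial elements of the factors, the sphere sizes are $3,4,6,8,12,\dots$ and $\lambda=\sqrt2$.

The sequence $(c_n)$ is constant exactly when $\#\bS_{n+1}/\#\bS_n$ converges; see Grigorchuk and de la Harpe \cite{GH} for questions on such ratios. Aperiodic codings are available for the standard generators of free groups and surface groups \cite{Series}, and $\lambda$ is known to be a Perron number for the standard generators of many Coxeter groups (e.g., \cite{KT}). Recall that a \emph{Perron number} is a real algebraic integer greater than $1$ which exceeds the moduli of its other Galois conjugates. For general generating sets, possible periodicity is a standing difficulty in counting problems \cite{CF,Cantrell}, and the problem of finding aperiodic codings is recorded by Cantrell and Sert \cite[Section 2.2]{CS}. In view of the example above, two questions remain. Is the period controlled by the group alone? Is torsion its only cause? We answer the first question positively and the second negatively.

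\begin{theorem}\label{Thm:uniform}
For every non-elementary hyperbolic group $\G$ there is an integer $N\ge1$ with the following property. For every finite symmetric generating set $S$, the pair $(\G,S)$ has a strongly Markov structure in which the period of each maximal component divides $N$. Consequently $c_{n+N}=c_n$ in \eqref{Eq:growth}, and $\lambda^N$ is a Perron number.
\end{theorem}

The constant is explicit. If one word metric on $\G$ is $\delta$-hyperbolic for an integer $\delta\ge1$, and its ball of radius $40\delta$ has $M$ elements, then $N=\lcm(1,\dots,M)$ works for all word metrics. In the absence of short elements there is no periodicity at all.

\begin{theorem}\label{Thm:aperiodic}
One can take $N=1$ in Theorem \ref{Thm:uniform} in each of the following cases:
\begin{itemize}
\item[(i)] $\G$ acts isometrically on a $\delta$-hyperbolic space, and every nontrivial element has stable translation length greater than $4\delta$;
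\item[(ii)] $\G$ is the fundamental group of a closed real hyperbolic manifold of injectivity radius greater than $\log(1+\sqrt2)$.
\end{itemize}
For such $\G$ and every $S$, the growth rate is a Perron number and $\#\bS_n=c\lambda^n+O(\lambda_0^n)$ for some $c>0$ and $\lambda_0<\lambda$. Every residually finite non-elementary hyperbolic group has a subgroup of finite index satisfying {\rm(i)}.
\end{theorem}

\subsection{A connection to unique products}
Hypotheses of the kind (i) and (ii) were used by Delzant \cite{Delzant} and Bowditch \cite{Bowditch} to prove the unique product property. Rips and Segev \cite{RS} found torsion-free groups without this property, and Steenbock \cite{Steenbock} proved that they are hyperbolic. We use a variant of their construction to make a torsion-free group imitate a finite normal subgroup.

\begin{theorem}\label{Thm:example}
There are a torsion-free non-elementary hyperbolic group $\G$ and a finite symmetric generating set $S$ for which $\#\bS_{n+1}/\#\bS_n$ does not converge. In particular, every strongly Markov structure for $(\G,S)$ has a maximal component of period greater than one.
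\end{theorem}

We do not know whether $\lambda$ itself is a Perron number for all torsion-free hyperbolic groups. The irreducibility of codings is a separate problem, which we do not treat.

\subsection{Outline of the proof}
We code the geodesics of the Cayley graph by a finite graph. The coding is finite-to-one, and by double ergodicity each maximal component codes a geodesic between any two boundary points. For a Baire generic pair $(\eta,\xi)$ the coded geodesics form finitely many disjoint strands, and this family can be recovered from either end. Moving one end by an element of $\G$ therefore permutes the strands and shifts them. The shifts generate a group $\kappa\Z$, and the period is controlled by the number $w$ of vertices on the strands in a window of length $\kappa$.

It remains to bound $w$. If $y$ and $z$ are two vertices in a window, then inserting $yz^{-1}$ in the middle of a geodesic costs less than $\kappa$. The relevant lengths lie in $\kappa\Z$, so the insertion is free. We now measure elements in a second metric, chosen independently of $S$. If $w$ is large, some free insertion increases the second length by a definite amount. Doing this repeatedly to an element whose second length is nearly maximal gives a contradiction.

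\subsection{Organization of the paper}
Section \ref{Sec:preliminary} collects background and the estimates for the second metric. In Section \ref{Sec:coding} we construct the coding, and in Section \ref{Sec:monodromy} we study generic pairs. Theorems \ref{Thm:uniform} and \ref{Thm:aperiodic} are proved in Section \ref{Sec:period}. Theorem \ref{Thm:example} is proved in Section \ref{Sec:example}, which is independent of Sections \ref{Sec:coding}--\ref{Sec:period}.

\medskip
\noindent{\bf Notation}: The identity of $\G$ is $o$, and we assume $o\notin S$. The word metric is $d$, with $|g|:=d(o,g)$ and closed balls $B(x,R)$. Geodesics in a Cayley graph are sequences of vertices. The space of ordered pairs of distinct boundary points is $\partial^2\G$.

\section{Preliminary}\label{Sec:preliminary}

\subsection{Hyperbolic groups}
A metric space is \emph{$\delta$-hyperbolic} if any four points satisfy
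\begin{equation}\label{Eq:four}
d(x,y)+d(z,u)\le\max\{d(x,z)+d(y,u),\ d(x,u)+d(y,z)\}+2\delta.
\end{equation}
Equivalently, the Gromov products satisfy $(x|y)_u\ge\min\{(x|z)_u,(z|y)_u\}-\delta$. For a word metric on $\G$ the last inequality holds for $x,y,z\in\G\cup\partial\G$ with some constant $\delta_S$. We write $(x|y):=(x|y)_o$, and refer to \cite{Gromov,GdlH} for standard facts.

Given $S$, fix an integer $K\ge1$ such that geodesic triangles with vertices in $\G\cup\partial\G$ are $K$-slim, and two geodesics with the same endpoints are within Hausdorff distance $K$. Suppose that $z$ lies on a geodesic from $u$ to $g$ and $d(u,z)>d(u,x)+K$. Then every geodesic from $x$ to $g$ meets $B(z,K)$, so that
\begin{equation}\label{Eq:gate}
d(x,g)=\min_{y\in B(z,K)}\big(d(x,y)+d(y,g)\big).
\end{equation}

\subsection{Patterson-Sullivan measures}\label{Sec:PS}
By \cite{Coornaert}, the ratio $\#\bS_n/\lambda^n$ is bounded above and away from zero. Moreover there is a fully supported probability measure $\mu$ on $\partial\G$ for which the shadows from $o$ of the balls $B(x,R)$, with $x\in\bS_n$ and $R$ large and fixed, have measure comparable to $\lambda^{-n}$. These shadows have bounded overlap, and their diameters tend to $0$ as $n\to\infty$. We also use double ergodicity: a $\G$-invariant Borel subset of $\partial^2\G$ is null or conull for $\mu\otimes\mu$ (see \cite{BF} and \cite[Section 3]{Tanaka}).

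\subsection{Markov structures}\label{Sec:Markov}
A \emph{strongly Markov structure} for $(\G,S)$ is a finite directed graph with edges labelled by $S$ and with an initial vertex from which every vertex is reachable. Multiplying the labels is required to give a length-preserving bijection from the paths starting at the initial vertex onto $\G$. A \emph{component} means a strongly connected component. It is \emph{maximal} if its adjacency matrix has spectral radius $\lambda$, and its \emph{period} is the greatest common divisor of the lengths of its loops. The following is standard.

\begin{lemma}\label{Lem:PF}
If the periods of all maximal components of a strongly Markov structure divide $N$, then \eqref{Eq:growth} holds with $c_{n+N}=c_n>0$, and $\lambda^N$ is a Perron number.
\end{lemma}

\begin{proof}
Let $P$ be the adjacency matrix. Every vertex is reachable, so the sum of the entries of $P^n$ is comparable to $\lambda^n$. Hence $P$ has spectral radius $\lambda$, and its eigenvalues of modulus $\lambda$ have trivial Jordan blocks. By the Perron-Frobenius theorem they have the form $\zeta\lambda$ with $\zeta^N=1$. This gives \eqref{Eq:growth}, and $c_n>0$ by Section \ref{Sec:PS}. All Galois conjugates of $\lambda^N$ are eigenvalues of $P^N$, whose only eigenvalue of modulus at least $\lambda^N$ is $\lambda^N$.
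\end{proof}

\subsection{Ascending elements}
Let $\G$ act isometrically on a metric space $(Y,d_Y)$, and let $\ell(\gamma):=\lim_n d_Y(v,\gamma^nv)/n$ be the stable translation length. The next definition is a quantitative form of the condition in \cite[Lemma 5.1]{Bowditch}.

\begin{definition}
An element $\gamma\in\G$ is \emph{ascending} if there is $c>0$ such that
\begin{equation}\label{Eq:ascending}
\max\{d_Y(u,\gamma v),\,d_Y(u,\gamma^{-1}v)\}\ge d_Y(u,v)+c\quad\text{for all $u,v\in Y$}.
\end{equation}
The \emph{width} of the action is the supremum of $\#F$ over finite sets $F\subset\G$ such that no element of $FF^{-1}$ is ascending.
\end{definition}

If $\gamma$ is ascending, so are its conjugates, with the same $c$. Induction on $j$ shows that $d_Y(u,\gamma^{j+1}u)\ge d_Y(u,\gamma^ju)+c$ for $j\ge0$, hence $\ell(\gamma)\ge c$. The following criteria are essentially due to Delzant \cite{Delzant} and Bowditch \cite{Bowditch}.

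\begin{lemma}\label{Lem:criteria}
An element $\gamma$ is ascending if $Y$ is $\delta$-hyperbolic and $\ell(\gamma)>4\delta$, or if $Y$ is real hyperbolic space and $\ell(\gamma)>2\log(1+\sqrt2)$.
\end{lemma}

\begin{proof}
In the first case put $a_j:=d_Y(v,\gamma^jv)$. By \eqref{Eq:four} for $v,\gamma^{j+1}v,\gamma^{j-1}v,\gamma^jv$,
\[
a_{j+1}\le\max\{a_{j-1},\ a_j+a_2-a_1\}+2\delta.
\]
Thus $\ell(\gamma)\le\max\{\delta,\,a_2-a_1+2\delta\}$, and so $a_2-a_1\ge\ell(\gamma)-2\delta$. Now \eqref{Eq:four} for $u,v,\gamma v,\gamma^{-1}v$ gives \eqref{Eq:ascending} with $c=\ell(\gamma)-4\delta$.

In the second case use the hyperboloid model, where $\cosh d_Y(u,v)=-\langle u,v\rangle$. Decompose $u=u_1+u_2$ and $v=v_1+v_2$ along the plane of the axis of $\gamma$ and its orthogonal complement. Then $\alpha:=-\langle u_1,v_1\rangle\ge|u_2||v_2|$, and therefore
\[
\tfrac12\big(\cosh d_Y(u,\gamma v)+\cosh d_Y(u,\gamma^{-1}v)\big)\ge(\cosh\ell(\gamma)-1)\,\alpha\ge\tfrac12(\cosh\ell(\gamma)-1)\cosh d_Y(u,v).
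\]
Since $\cosh\ell(\gamma)>3$, we may take $c=\log\big((\cosh\ell(\gamma)-1)/2\big)$.
\end{proof}

The next lemma is a coarse version of Serre's fixed point lemma (cf.\ \cite{BreuillardFujiwara}). We use an inequality of Oreg\'on-Reyes \cite[Theorem 1.2]{Reyes}: for isometries $f,g$ of a $\delta$-hyperbolic space and a point $x$, with $|f|_x:=d_Y(x,fx)$,
\begin{equation}\label{Eq:Reyes}
|fg|_x\le\max\Big\{|f|_x+\ell(g),\ |g|_x+\ell(f),\ \tfrac12\big(|f|_x+|g|_x+\ell(fg)\big)\Big\}+6\delta.
\end{equation}

\begin{lemma}\label{Lem:width}
Let $Y$ be $\G$ with a $\delta$-hyperbolic word metric, where $\delta\ge1$ is an integer, and let $B_Y$ be its ball of radius $40\delta$ about $o$. If a finite set $F\ni o$ satisfies $\ell(yz^{-1})\le4\delta$ for all $y,z\in F$, then $F$ is conjugate into $B_Y$. In particular, the action on $Y$ has width at most $\#B_Y$.
\end{lemma}

\begin{proof}
Choose $x\in Y$ minimizing $R:=\max_{z\in F}|z|_x$, and $y\in F$ with $|y|_x=R$. For $z\in F$, applying \eqref{Eq:Reyes} to $(y^{-1},z)$ and to $(z,z)$ gives
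\[
(yx|zx)_x\ge\tfrac12|z|_x-5\delta\quad\text{and}\quad(zx|z^{-1}x)_x\ge\tfrac12|z|_x-5\delta.
\]
Suppose that $R>40\delta$, and let $x'$ be the vertex at distance $5\delta$ from $x$ on a geodesic to $yx$. If $|z|_x<R-10\delta$, then $|z|_{x'}<R$. Otherwise $(x'|zx)_x\ge4\delta$ and $(x'|z^{-1}x)_x\ge3\delta$, that is, $d_Y(x',zx)\le|z|_x-3\delta$ and $d_Y(x,zx')\le|z|_x-\delta$. By \eqref{Eq:four},
\[
|z|_{x'}+|z|_x\le\max\{10\delta,\ 2|z|_x-4\delta\}+2\delta,
\]
and again $|z|_{x'}<R$. This contradicts the choice of $x$, so $x^{-1}Fx\subset B_Y$. The last assertion follows from Lemma \ref{Lem:criteria}, since right translations of $F$ do not change $FF^{-1}$.
\end{proof}

\section{Coding via distance functions}\label{Sec:coding}

In Sections \ref{Sec:coding}--\ref{Sec:period} we fix $S$ and a total order on it.

\subsection{The automaton}
We use a coding whose states record distance functions, in the manner of \cite{Cannon,CP}. For $g\ne o$ let $s(g)$ be the least $s\in S$ with $|s^{-1}g|=|g|-1$, and put $g':=s(g)^{-1}g$. Denote the iterates by $g^{(j)}$. The word $s(g)s(g')\cdots$ is the \emph{shortlex word} of $g$, its lexicographically least geodesic word. Subwords of shortlex words are shortlex.

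Let $\tau(g)$ be the function $x\mapsto d(x,g)-|g|$ on $B(o,K)$. It determines $s(g)$. The \emph{state} of $g$ is
\[
v(g):=\big(\tau(g),\tau(g'),\dots,\tau(g^{(2K)})\big)\quad\text{if $|g|>2K$},\qquad v(g):=g\quad\text{otherwise}.
\]
Let $V$ be the finite set of states. Let $\Ac$ be the directed graph on $V$, without multiple edges, having an edge labelled $s(g)$ from $v(g)$ to $v(g')$ for each $g\ne o$.

\begin{lemma}\label{Lem:Markov}
If an edge labelled $s$ goes from $v$ to $v(h)$, then $g:=sh$ satisfies $g'=h$ and $v(g)=v$.
\end{lemma}

\begin{proof}
The edge comes from some $g_1$ with $s(g_1)=s$, $v(g_1)=v$ and $v(g_1')=v(h)$. If $|h|\le2K$, then $g=g_1$. Otherwise $\tau(h)(s^{-1})=\tau(g_1')(s^{-1})=1$, so $|g|=|h|+1$. The shortlex words of $h$ and $g_1'$ have the same first $2K$ letters; let $z$ be $s$ times their product. Then $|z|=2K+1$, the point $z$ lies on geodesics from $o$ to $g$ and to $g_1$, and $\tau(z^{-1}g)=\tau(z^{-1}g_1)$. By \eqref{Eq:gate} we get $\tau(g)=\tau(g_1)$, and the claim follows.
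\end{proof}

Thus the paths ending at $v(o)$ correspond bijectively to shortlex words, and every path extends to such a path. Reversing the edges of $\Ac$ and inverting the labels gives a strongly Markov structure with the same components and periods. It therefore suffices to bound the periods in $\Ac$.

\subsection{Rays and trajectories}
A \emph{lifted path} is a sequence $\omega_n=(\rho_n,v_n)\in\G\times V$, indexed by an interval of $\Z$, such that an edge labelled $\rho_n^{-1}\rho_{n+1}$ goes from $v_n$ to $v_{n+1}$. Its \emph{trace} $\rho=(\rho_n)$ is a geodesic. We call $\omega$ a \emph{forward ray}, a \emph{backward ray} or a \emph{trajectory} if the interval is $[m,\infty)$, $(-\infty,m]$ or $\Z$, respectively. The trace of a trajectory is a \emph{line}. The shift is $(\sigma\omega)_n:=\omega_{n+1}$, and $\G$ acts on the first coordinate. Two forward rays have the same \emph{germ} if $\omega_n=\omega'_n$ for all large $n$. Backward germs are defined likewise.

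The uniqueness of shortlex words and Lemma \ref{Lem:Markov} give the following.
\begin{itemize}
\item[(U)] Up to shift, a finite trace is determined by its first and last vertices, and a finite lifted path is determined by its first and last terms.
\end{itemize}

\begin{lemma}\label{Lem:finite}
Up to shift, there are finitely many germs of forward or backward rays converging to a given boundary point, and finitely many trajectories with given endpoints.
\end{lemma}

\begin{proof}
By (U), two forward rays with infinitely many common terms have the same germ up to shift. Hence $m$ forward rays converging to $\xi$, with distinct germs up to shift, have disjoint tails in $\G\times V$. The traces of these tails all meet one ball of radius $K$, so $m\le\#B(o,K)\cdot\#V$. The same holds for backward rays. By (U), a trajectory is determined up to shift by its two germs up to shift.
\end{proof}

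Along a forward ray each state is a tuple $v_n=(\tau_n,\dots,\tau_{n+2K})$.

\begin{lemma}\label{Lem:horofunction}
To each forward ray $\omega$ converging to $\xi$ one can equivariantly assign a $1$-Lipschitz function $f_\omega:\G\to\Z$, depending only on the germ, such that
\begin{equation}\label{Eq:local}
f_\omega(\rho_nx)=\tau_n(x)-n\quad\text{for all $x\in B(o,K)$ and all indices $n$}.
\end{equation}
One has $f_{\sigma\omega}=f_\omega+1$. From every vertex there is a forward ray converging to $\xi$ along whose trace $f_\omega$ decreases by $1$ at each step.
\end{lemma}

\begin{proof}
Choose $g_m$ with $v(\rho_m^{-1}g_m)=v_m$. By Lemma \ref{Lem:Markov}, for $n\le m$ we have $v(\rho_n^{-1}g_m)=v_n$, and the shortlex geodesic from $\rho_n$ to $g_m$ follows $\rho$ up to $\rho_m$. So $f_m:=d(\cdot,g_m)-d(\rho_m,g_m)-m$ satisfies \eqref{Eq:local} for $n\le m$. For a fixed $x$, all large $n$ and all $m\ge n$, formula \eqref{Eq:gate} expresses $f_m(x)$ in terms of $n$ and $\omega_n$. Hence $f_m$ converges pointwise to a function $f_\omega$ with the first properties. The lifted paths along the shortlex geodesics from $x$ to $g_m$ subconverge to a forward ray along which $f_\omega$ decreases by $1$ at each step. Its trace meets $B(\rho_n,K)$ for all large $n$, so it converges to $\xi$.
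\end{proof}

The use of ergodicity to compare maximal components comes from \cite{CF,Tanaka}; see \cite{CT} for statements like the next one for the topological flow.

\begin{lemma}\label{Lem:onto}
For every maximal component $\Cc$ and every $(\eta,\xi)\in\partial^2\G$, there is a trajectory from $\eta$ to $\xi$ whose states lie in $\Cc$.
\end{lemma}

\begin{proof}
Fix $v\in\Cc$. Let $Z^+$ and $Z^-$ be the compact sets of endpoints of the forward and backward rays in $\Cc$ issuing from $(o,v)$. The number of paths of length $n$ in $\Cc$ from $v$ is comparable to $\lambda^n$. By (U), so is the number of elements of $\bS_n$ they represent. The union of the corresponding shadows thus has $\mu$-measure bounded away from zero, and each of these shadows meets $Z^+$. Letting $n\to\infty$ gives $\mu(Z^+)>0$. Similarly $\mu(Z^-)>0$.

The set of pairs joined by trajectories in $\Cc$ is $\G$-invariant, is closed in $\partial^2\G$ by a diagonal argument, and contains $Z^-\times Z^+$. It is conull by double ergodicity. As $\mu$ has full support, it is all of $\partial^2\G$.
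\end{proof}

\section{Regular pairs and monodromy}\label{Sec:monodromy}

\subsection{Regular pairs}
A line $\rho$ has two Busemann functions,
\[
b^+_\rho(x):=\lim_{n\to\infty}\big(d(x,\rho_n)-n\big)\quad\text{and}\quad b^-_\rho(x):=\lim_{n\to-\infty}\big(d(x,\rho_n)+n\big).
\]
Both limits are infima over $n\in\Z$, and $b^\pm_{\sigma\rho}=b^\pm_\rho\pm1$.

\begin{definition}
A pair $(\eta,\xi)\in\partial^2\G$ is \emph{regular} if the trajectories and lines from $\eta$ to $\xi$ have the following properties.
\begin{itemize}
\item[(R1)] Each forward germ converging to $\xi$, and each backward germ converging to $\eta$, belongs to exactly one trajectory.
\item[(R2)] Two lines with a common vertex agree up to shift.
\item[(R3)] Each trajectory stays in one component.
\item[(R4)] For a trajectory $\omega$ with trace $\rho$ and a line $\rho'$, the sequences $f_\omega(\rho'_n)+n$, $b^+_\rho(\rho'_n)+n$ and $b^-_\rho(\rho'_n)-n$ are constant in $n$.
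\end{itemize}
\end{definition}

\begin{lemma}\label{Lem:marks}
Let $F$ be an equivariant Borel map from $\partial^2\G$ to the set of finite subsets of $\G$. Then $F=\emptyset$ on a residual set.
\end{lemma}

\begin{proof}
Otherwise, for some finite $F_0\ne\emptyset$, the set $W:=\{F=F_0\}$ is residual in a nonempty open set $U$. The pairs of fixed points of elements of infinite order are dense in $\partial^2\G$ \cite[8.2.G]{Gromov}, so $U\cap gU\ne\emptyset$ for some $g$ of infinite order. Then $W\cap gW\neq\emptyset$ and $gF_0=F_0$, which is impossible.
\end{proof}

\begin{proposition}\label{Prop:regular}
Regular pairs form a residual subset of $\partial^2\G$.
\end{proposition}

\begin{proof}
For each pair $(\eta,\xi)$ we mark some vertices, in such a way that a pair without marks is regular.

Let $U$ be the $K$-neighbourhood of the union of all geodesics from $\eta$ to $\xi$. Given a forward germ converging to $\xi$, consider the forward rays with this germ whose traces lie in $U$. Such rays exist. As $U$ is within distance $2K$ of one geodesic, any two of them satisfy $d(\rho_n,\rho'_n)\le12K$ at all common indices. If their initial indices are bounded below, mark the finitely many initial vertices of those with the least initial index. If not, choose a sequence of them with initial indices tending to $-\infty$ and with the same term at index $0$. By (U) they agree on $[0,\infty)$. A subsequential limit is a trajectory in $U$ with the given germ, and so goes from $\eta$ to $\xi$. Next, if two distinct trajectories $\omega,\omega'$ have the same forward germ, mark $\rho_n$ for the largest $n$ with $\omega_n\ne\omega'_n$. Treat backward germs in the same way. This takes care of (R1).

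If two lines $\rho,\rho'$ meet and do not agree up to shift, then by (U) the set $\{n:\rho_n\text{ lies on }\rho'\}$ has a maximum or a minimum. Mark the corresponding vertices. For (R3), mark the vertices at which a trajectory changes component. The sequences in (R4) are integer-valued, and they are monotone because the functions are $1$-Lipschitz. They are bounded because they vanish for $\rho'=\rho$ and $d(\rho_n,\rho'_n)$ is bounded. Mark the vertices $\rho'_n$ at which they jump.

These rules are equivariant and unaffected by shifts, so by Lemma \ref{Lem:finite} they mark finitely many vertices. Only countably many rays converge to a given point, and countably many trajectories join a given pair. By the Lusin-Novikov theorem \cite[Theorem 18.10]{Kechris} they can be enumerated by Borel functions of the endpoints. Hence the set of marks is a Borel function of $(\eta,\xi)$, and Lemma \ref{Lem:marks} applies.
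\end{proof}

For lines $\rho,\rho'$ joining a regular pair, put
\[
D(\rho,\rho'):=\inf_{n,m\in\Z}\big(d(\rho_n,\rho'_m)+n-m\big).
\]
This is a form of the detour cost of \cite{AGW}. Taking the infimum in either order and using (R4), we get
\begin{equation}\label{Eq:D}
D(\rho,\rho')=b^+_{\rho'}(\rho_n)+n=b^-_\rho(\rho'_n)-n\quad\text{for all $n\in\Z$}.
\end{equation}
So $D$ is an integer which can be read from the forward tails of the lines, and also from their backward tails. We have $D(\rho,\sigma\rho')=D(\sigma^{-1}\rho,\rho')=D(\rho,\rho')+1$, and
\begin{equation}\label{Eq:triangle}
D(\rho,\rho')\le b^-_\rho(x)+b^+_{\rho'}(x)\quad(x\in\G),\qquad D(\rho,\rho'')\le D(\rho,\rho')+D(\rho',\rho'').
\end{equation}
The first inequality is the triangle inequality for $d$. The second follows by applying the first to $(\rho,\rho'')$ with $x=\rho'_0$.

\subsection{Monodromy}
By Proposition \ref{Prop:regular} and the Baire category theorem, we can fix $(\eta,\xi)$ such that $(\eta,g\xi)$ is a regular pair for every $g\in\G$. Let $\widetilde\Omega$ be the set of trajectories from $\eta$ to $\xi$, and $\Omega$ the set of their traces.

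For $g\in\G$ and $\omega\in\widetilde\Omega$, let $\omega^g$ be the trajectory from $\eta$ to $g\xi$ with the backward germ of $\omega$. Let $m_g\omega\in\widetilde\Omega$ be the trajectory with the forward germ of $g^{-1}\omega^g$. By (R1), $m_g$ is a permutation of $\widetilde\Omega$ commuting with $\sigma$. By (R2), two lines joining a regular pair are equal once they agree at one index. Hence $\rho^g$ and $m_g\rho$ are well defined for $\rho\in\Omega$, and by \eqref{Eq:D},
\[
D(\rho,\rho')=D(\rho^g,\rho'^g)=D(m_g\rho,m_g\rho').
\]
Let $\Gc$ be the group of permutations of $\widetilde\Omega$ generated by all the $m_g$. It acts on $\Omega$.

\begin{proposition}\label{Prop:period}
If some $\pi\in\Gc$ acts on $\Omega$ as $\sigma^q$, then the period of every maximal component divides $q$.
\end{proposition}

\begin{proof}
Let $\omega\in\widetilde\Omega$. We first observe that
\begin{equation}\label{Eq:min}
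f_\omega(x)=\min_{\rho'\in\Omega}\big(b^+_{\rho'}(x)+f_\omega(\rho'_0)\big).
\end{equation}
The inequality $\le$ follows from (R4) and the Lipschitz property. For equality, take the ray from $x$ given by Lemma \ref{Lem:horofunction} and, by (R1), the trajectory with its germ.

The number $f_\omega(\rho'_0)=f_\omega(\rho'_n)+n$ is determined by the forward tails of $\omega$ and $\rho'$. It is also determined by their backward tails, by \eqref{Eq:local}, since $\rho'_n$ is within distance $K$ of the trace of $\omega$. Therefore this number is unchanged when an element of $\Gc$ is applied to both $\omega$ and $\rho'$. In particular,
\[
f_{\pi\omega}(\rho'_q)=f_\omega(\rho'_0)=f_{\sigma^q\omega}(\rho'_q)\quad\text{for all $\rho'\in\Omega$}.
\]
By \eqref{Eq:min} we get $f_{\pi\omega}=f_{\sigma^q\omega}$. The two trajectories have the same trace, so \eqref{Eq:local} gives $\pi\omega=\sigma^q\omega$.

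Let $\Cc$ be a maximal component of period $p$. Its states fall into $p$ classes which are permuted cyclically by the edges. By Lemma \ref{Lem:onto} we may take $\omega$ in $\Cc$. By (R3), each $m_g^{\pm1}$ sends trajectories in $\Cc$ to trajectories in $\Cc$ and preserves the class of the state at index $0$. Hence $v_0$ and $v_q$ lie in the same class, and $p$ divides $q$.
\end{proof}

\subsection{Heights and lengths}
Choose representatives $\rho^1,\dots,\rho^r$ of the $\sigma$-orbits in $\Omega$, and define the \emph{height}
\[
t(\rho):=\frac1r\sum_{i=1}^rD(\rho^i,\rho)\in\tfrac1r\Z.
\]
Then $t(\sigma\rho)=t(\rho)+1$, and $t(\rho')-t(\rho)\le D(\rho,\rho')$ by \eqref{Eq:triangle}. Other representatives change $t$ by a constant. Since $\Gc$ preserves $D$ and commutes with $\sigma$, each element of $\Gc$ changes $t$ by a constant. These constants form a subgroup $\kappa\Z$ of $\frac1r\Z$, with $\kappa\ge0$. Define $\Phi:\G\to\kappa\Z$ by
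\[
t(m_g\rho)=t(\rho)-\Phi(g).
\]
We shall see that $\Phi$ behaves like a length. Consider the $1$-Lipschitz functions
\[
P^-(x):=\min_{\rho\in\Omega}\big(b^-_\rho(x)+t(\rho)\big)\quad\text{and}\quad P^+(x):=\min_{\rho\in\Omega}\big(b^+_\rho(x)-t(\rho)\big).
\]
The minima exist because the expressions are invariant under $\sigma$.

\begin{lemma}\label{Lem:insertion}
Let $g\in\G$. The vertices $\rho^g_0$, for $\rho\in\Omega$, are distinct, and
\begin{equation}\label{Eq:tight}
P^-(\rho^g_0)=t(\rho),\qquad P^+(g^{-1}\rho^g_0)=\Phi(g)-t(\rho).
\end{equation}
If $|t(\rho)-t(\rho')|<\kappa$, then $y:=\rho^g_0$ and $z:=\rho'^g_0$ satisfy
\[
\Phi(yz^{-1}g)\le\Phi(g)\quad\text{and}\quad d(y,z)\le2K+\kappa.
\]
\end{lemma}

\begin{proof}
The vertices are distinct by (R2). We have $b^-_\rho=b^-_{\rho^g}$ and $b^+_{m_g\rho}(g^{-1}x)=b^+_{\rho^g}(x)$. For any $\rho,\rho'\in\Omega$ and $x\in\G$, \eqref{Eq:triangle} gives
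\[
b^-_\rho(x)+t(\rho)+b^+_{m_g\rho'}(g^{-1}x)-t(m_g\rho')\ge D(\rho,\rho')+t(\rho)-t(\rho')+\Phi(g)\ge\Phi(g).
\]
Hence
\begin{equation}\label{Eq:upper}
\Phi(g)\le P^-(x)+P^+(g^{-1}x)\quad\text{for all $g,x\in\G$}.
\end{equation}
The definitions give $\le$ in both parts of \eqref{Eq:tight}, and \eqref{Eq:upper} forces equality.

Now apply \eqref{Eq:upper} to $yz^{-1}g$ with $x=y$:
\[
\Phi(yz^{-1}g)\le P^-(y)+P^+(g^{-1}z)=\Phi(g)+t(\rho)-t(\rho')<\Phi(g)+\kappa.
\]
Since $\Phi$ takes values in $\kappa\Z$, we obtain $\Phi(yz^{-1}g)\le\Phi(g)$. Finally, $d(z,\rho^g_n)\le K$ for some $n$, and $P^-(\rho^g_n)=t(\rho)+n$. Thus $|n|\le K+\kappa$.
\end{proof}

Call $g\in\G$ \emph{$R$-aligned} if $(\eta|g)\le R$ and $(\xi|g^{-1})\le R$.

\begin{lemma}\label{Lem:aligned}
{\rm(i)} There are $R_0$ and a finite set $E\subset\G$ such that, for every $h\in\G$, some element of $EhE$ is $R_0$-aligned.

{\rm(ii)} Let $R\ge0$. For all sufficiently long $R$-aligned $g$ and all $\rho\in\Omega$,
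\[
\Phi(g)=|g|+O(1),\qquad|\rho^g_0|=|t(\rho)|+O(1),\qquad d(\rho^g_0,g)=|\Phi(g)-t(\rho)|+O(1),
\]
with constants independent of $g$ and $\rho$. In particular $\kappa>0$.
\end{lemma}

\begin{proof}
(i) Choose $a_1,a_2,b_1,b_2\in\G$ with $a_1^{-1}\eta\ne a_2^{-1}\eta$ and $b_1\xi\ne b_2\xi$. By hyperbolicity there are $i,j$ such that $(a_i^{-1}\eta|h)$ and $(b_j\xi|h^{-1})$ are bounded independently of $h$. Take $a_ihb_j$.

(ii) We have $(\eta|g)_o\le R$ and $(o|g\xi)_g\le R$. So if $|g|$ is large, every geodesic from $\eta$ to $g\xi$ passes within bounded distance of $o$ and then of $g$. Let $\rho^g_i$ and $\rho^g_j$ be such points, so that $j-i=|g|+O(1)$. Applying \eqref{Eq:tight} to $\sigma^i\rho$ and $\sigma^j\rho$ gives $t(\rho)+i=O(1)$ and $\Phi(g)-t(\rho)-j=O(1)$. The three estimates follow. Together with (i) they show that $\Phi$ is unbounded, so $\kappa>0$.
\end{proof}

\section{Bounds on the period}\label{Sec:period}

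Fix $\pi\in\Gc$ which raises heights by $\kappa$, and let $w$ be the number of $\langle\pi\rangle$-orbits in $\Omega$. Every interval $[a,a+\kappa)$ contains the heights of exactly $w$ lines. In particular $w$ is finite.

\begin{proposition}\label{Prop:window}
If $\G$ has an isometric action of finite width $M$, then $w\le M$.
\end{proposition}

\begin{proof}
Suppose that $w>M$. Fix a point $u$ in the space $Y$ on which $\G$ acts, and put
\[
|g|_Y:=d_Y(u,gu),\qquad A_n:=\max_{|g|\le n}|g|_Y.
\]
The sequence $A_n$ is nondecreasing and subadditive. Ascending elements exist because $\G$ is infinite, so $A_n-\beta n\to\infty$ for some $\beta>0$. Hence there are arbitrarily large $n$ such that
\begin{equation}\label{Eq:record}
A_j\le A_n-\beta(n-j)\quad\text{for all $j\le n$}.
\end{equation}
Let $c>0$ be a constant which works in \eqref{Eq:ascending} for all ascending elements of $B(o,2K+\kappa)$. We shall choose an integer $J$, and then $n$ satisfying \eqref{Eq:record} and large in terms of $J$. The constants $C_1,C_2,C_3$ and the $O(1)$ terms below depend on neither $J$ nor $n$.

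By Lemma \ref{Lem:aligned} there is an $R_0$-aligned $g_0$ with $|g_0|_Y\ge A_n-C_1$ and $\Phi(g_0)\le n+O(1)$. We construct $g_1,\dots,g_J$ such that
\begin{itemize}
\item[(a)] $|g_i|_Y\ge A_n-C_1+ic$;
\item[(b)] $\Phi(g_i)\le\Phi(g_0)$;
\item[(c)] $(g_{i-1}|g_i)\ge n/2-C_2$ and $(g_{i-1}^{-1}|g_i^{-1})\ge n/2-C_2$.
\end{itemize}

Suppose that $g_0,\dots,g_i$ have been found. By (a) and \eqref{Eq:record}, $|g_i|\ge n-C_1/\beta$. By (c), both $(g_0|g_i)$ and $(g_0^{-1}|g_i^{-1})$ are at least $n/2-C_2-J\delta_S$, which exceeds $R_0+\delta_S$. It follows that $g_i$ is $(R_0+\delta_S)$-aligned. Lemma \ref{Lem:aligned} and (b) now give
\begin{equation}\label{Eq:length}
n-C_3\le|g_i|\le n+C_3\quad\text{and}\quad\Phi(g_i)=n+O(1),
\end{equation}
where $C_3$ is an integer. These bounds do not involve $C_2$.

The $w$ lines with heights in $[n/2,n/2+\kappa)$ give $w$ distinct vertices $\rho^{g_i}_0$. Since $w>M$, two of them, $y$ and $z$, have $yz^{-1}$ ascending. By Lemma \ref{Lem:insertion} this element is conjugate into $B(o,2K+\kappa)$. Exchanging $y$ and $z$ if necessary, \eqref{Eq:ascending} shows that
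\[
g_{i+1}:=yz^{-1}g_i
\]
satisfies (a). It satisfies (b) by Lemma \ref{Lem:insertion}.

To check (c), note that $|y|$, $|z|$, $d(y,g_i)$ and $d(z,g_i)=d(y,g_{i+1})$ all equal $n/2+O(1)$ by Lemma \ref{Lem:aligned}. Also $|g_{i+1}|\ge n-C_1/\beta$ by (a). Thus $(y|g_i)$ and $(y|g_{i+1})$ are at least $n/2-O(1)$, and hence so is $(g_i|g_{i+1})$. For the inverses, argue in the same way with the point $g_i^{-1}z=g_{i+1}^{-1}y$. Its distances to $o$, $g_i^{-1}$ and $g_{i+1}^{-1}$ are $d(z,g_i)$, $|z|$ and $|y|$. This determines $C_2$ and completes the induction.

By (a) and \eqref{Eq:length} for $i=J$,
\[
A_n-C_1+Jc\le A_{n+C_3}\le A_n+A_{C_3}.
\]
Choosing $J>(C_1+A_{C_3})/c$ gives a contradiction.
\end{proof}

\begin{theorem}\label{Thm:main}
Suppose that a non-elementary hyperbolic group $\G$ has an isometric action of finite width $M$. Then, for every $S$, the period of each maximal component of $\Ac$ divides $\lcm(1,\dots,M)$.
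\end{theorem}

\begin{proof}
Put $q:=\lcm(1,\dots,M)$. The shift commutes with $\pi$, so it permutes the $w$ orbits of $\langle\pi\rangle$ in $\Omega$. As $w\le M$, the power $\sigma^q$ fixes each orbit. So for each $\rho\in\Omega$ we have $\sigma^q\rho=\pi^j\rho$ for some integer $j$. Comparing heights gives $j=q/\kappa$, independently of $\rho$. Now apply Proposition \ref{Prop:period} to $\pi^j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:uniform} and \ref{Thm:aperiodic}]
Fix one word metric on $\G$. By Lemma \ref{Lem:width} the corresponding action has finite width, so Theorem \ref{Thm:uniform} follows from Theorem \ref{Thm:main} and Lemma \ref{Lem:PF}.

In cases (i) and (ii) of Theorem \ref{Thm:aperiodic}, every nontrivial element is ascending by Lemma \ref{Lem:criteria}, so the width is $1$. If $\G$ is residually finite, take a normal subgroup of finite index meeting the ball $B_Y$ of Lemma \ref{Lem:width} only in $o$. That lemma, applied to $F=\{o,\gamma\}$, shows that its nontrivial elements satisfy $\ell(\gamma)>4\delta$.
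\end{proof}

\section{A torsion-free group with periodic growth}\label{Sec:example}

\subsection{Products with many factorizations}
A finite graph with labelled oriented edges is \emph{reduced} if no letter or inverse letter can be read along two different edges leaving one vertex. A \emph{piece} is a word which can be read along two different non-backtracking paths. We use Gromov's graphical small cancellation theorem in the form proved by Ollivier \cite[Theorem 1]{Ollivier}. Suppose that the graph is reduced, has no vertex of degree one, and has all pieces shorter than one sixth of its girth. Then the group generated by the labels, with the words on closed paths as relators, is torsion-free and hyperbolic.

The following adapts the construction of \cite{RS,Steenbock} to products of the form $AA^{-1}$ and to high multiplicity.

\begin{proposition}\label{Prop:RS}
There are a torsion-free hyperbolic group $H$ generated by two elements $a,b$, a homomorphism $H\to\Z/8$ sending $a$ and $b$ to $1$, and a finite set $A\subset H$ containing $o,a,b$, with the following property. For all $x,x'\in A$ there is $h\in\{a,a^{-1},b\}$ such that $xh^l,x'h^l\in A$ for $0\le l\le23$.
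\end{proposition}

\begin{proof}
Take a graph with one white vertex and $48$ black vertices $(\e,s)$, where $\e\in\{0,1\}$ and $0\le s\le23$. Join each black vertex to the white one by $24$ edges $(\e,s,l)$, where $0\le l\le23$. Number the $m:=48\cdot23$ edges with $l\ge1$ from $1$ to $m$. Since free groups are residually finite, this graph has a connected finite cover $\Ic$ of girth greater than $192(m+1)$. Number the edges of $\Ic$ with $l\ge1$ from $1$ to $R$, and put $W:=100\cdot3^{R+2}$ and $L:=(m+1)W$.

For each white vertex of $\Ic$ take a path labelled $a^L$, with vertices at \emph{positions} $0,\dots,L$. For each black vertex take a path labelled $b^{23}$, with vertices $0,\dots,23$. Each edge of $\Ic$ over $(\e,s,l)$ glues the vertex $l$ of its $b$-path to a vertex of its $a$-path, as follows.
\begin{itemize}
\item If $l=0$, the position is $s$ for $\e=0$ and $L-s$ for $\e=1$. We call this vertex \emph{outer}.
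\item If $l\ge1$, the position is $iW+100\cdot3^\nu+u$. Here $i$ is the number of $(\e,s,l)$ and $\nu$ is the number of the edge of $\Ic$. The term $u\in\{0,\dots,7\}$ is chosen so that the position is congruent modulo $8$ to $l$ plus the position of the vertex $0$ of the $b$-path. We call this vertex \emph{inner}.
\end{itemize}
The resulting connected graph $\Theta$ is reduced and has no vertex of degree one. Two distinct glued vertices on one $a$-path, at least one of them inner, are at least $W/2$ apart on that path.

Give a glued vertex the code $e=0$ if it is outer and $e=3^\nu$ if it is inner. The difference of the positions of two glued vertices is, modulo $W$, within $46$ of $100(e-e')$. So it determines $e-e'$. If $e-e'\ne0$, it determines $(e,e')$ by the uniqueness of ternary expansions.

Suppose that a word read in $\Theta$ has three $b$-syllables. Take three consecutive ones. The middle one has an inner endpoint. The $a$-syllable at that endpoint runs between glued vertices in every reading, and its exponent identifies the inner vertex. As $\Theta$ is reduced, the word can be read in only one way. Hence pieces have at most two $b$-syllables, and their length is less than $4L$.

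A cycle in $\Theta$ gives a closed non-backtracking path in $\Ic$, so it has more than $96(m+1)$ syllables of each kind. At least half of its $a$-syllables have an inner endpoint. Its length therefore exceeds $24(m+1)W=24L$. Thus $\Theta$ defines a torsion-free hyperbolic group $H$.

The position increases by $1$ modulo $8$ along every edge, which gives the homomorphism. Map $\Theta$ to the Cayley graph of $H$, sending a vertex at position $0$ to $o$, and let $A$ be the image of the vertex set. Given two vertices, take $h=a$ if both positions are at most $L-23$, and $h=a^{-1}$ if both are at least $23$. In the remaining case both vertices are outer, and we take $h=b$.
\end{proof}

Put
\[
\G:=H\ast\langle c\rangle\quad\text{and}\quad T:=A^{-1}\{c,c^{-1}\}A,
\]
where $c$ has infinite order. Then $\G$ is torsion-free and non-elementary hyperbolic. The symmetric set $T$ contains $c,ca,cb$, so it generates $\G$. Write $\|\cdot\|$ for the word length and $\Lambda$ for the growth rate with respect to $T$. Gromov products in this section refer to $T$. The exponent sum of $c$ shows that $\|c^p\|=|p|$ and that $\|\cdot\|$ modulo $2$ is a homomorphism. Define
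\[
Q:=\langle r,\theta\mid r^8=\theta^2=1,\ \theta r\theta=r^3\rangle\cong\Z/8\rtimes\Z/2,
\]
and let $\varphi:\G\to Q$ send $a,b$ to $r$ and $c$ to $\theta$. Thus $\varphi(g)\in\theta^{\|g\|}\langle r\rangle$.

Let $i(g):=1$ if the free product normal form of $g$ begins with a positive power of $c$, let $i(g):=2$ if it begins with a negative power, and let $i(g):=0$ otherwise. Put $j(g):=i(g^{-1})$. Right multiplication by $H$ preserves $i$, and right multiplication by $c$ changes it only at $o$ and $c^{-1}$. So $i$ changes along only finitely many edges of the Cayley graph, and there is an integer $C_0\ge0$ such that
\begin{equation}\label{Eq:type}
(g|h)>C_0\ \Longrightarrow\ i(g)=i(h).
\end{equation}

\begin{lemma}\label{Lem:cut}
Let $\|g\|=m+n$ with $m,n\ge1$, and let $q\in\theta^m\langle r\rangle$. Then $g=uv$ with $\|u\|=m$, $\|v\|=n$, $\varphi(u)=q$ and $j(u)=i(v)=0$.
\end{lemma}

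\begin{proof}
Split a geodesic word as $g=u_0v_0$ after $m$ letters. The last letter of $u_0$ ends with a factor $x\in A$, and the first letter of $v_0$ begins with a factor $x'^{-1}\in A^{-1}$. Take $h$ from Proposition \ref{Prop:RS}. For $0\le l\le23$, the elements $u_l:=u_0h^l\in T^m$ and $v_l:=h^{-l}v_0\in T^n$ have product $g$, so their lengths are $m$ and $n$. Three values of $l$ satisfy $\varphi(u_l)=q$. Since $h\in H$ has infinite order, at most one $l$ has $j(u_l)\ne0$, and at most one has $i(v_l)\ne0$.
\end{proof}

\subsection{Four generating sets}
Fix an odd integer $k>C_0+8$. For $\alpha,\beta\in\{0,1\}$ put $D_0:=\{1\}$, $D_1:=\{1,r^\alpha\}$ and $D_2:=\{1,r^\beta\}$. Let $\e(0):=0$ and $\e(1)=\e(2):=2$, and define
\[
\psi_n(g):=\e(i(g))+\e(j(g))+
\begin{cases}
0&\text{if $\varphi(g)\in D_{i(g)}^{-1}\,\theta^n\,D_{j(g)}$},\\
2&\text{otherwise}.
\end{cases}
\]
Then $0\le\psi_n\le6$ and $\psi_n(g^{-1})=\psi_n(g)$. The set
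\[
S_{\alpha\beta}:=\{g\in\G:\ \|g\|\text{ is odd and }\|g\|+\psi_1(g)\le k\}
\]
is finite and symmetric. It contains all elements of odd length at most $k-6$, so it generates $\G$. Its product sets can be computed exactly.

\begin{lemma}\label{Lem:powers}
For $n\ge k$,
\[
S_{\alpha\beta}^n=\{g\in\G:\ \|g\|\equiv n\ (\mathrm{mod}\ 2)\text{ and }\|g\|+\psi_n(g)\le kn\}.
\]
\end{lemma}

\begin{proof}
Let $g=s_1\cdots s_n$ with $s_l\in S_{\alpha\beta}$. The parity is clear, and we may assume that $\|g\|>kn-6$. Then $(g|s_1)\ge\|g\|-\|s_1^{-1}g\|>k-6$, so $i(g)=i(s_1)$ by \eqref{Eq:type}. Similarly $j(g)=j(s_n)$. Hence $\sum_l\psi_1(s_l)$ contains the terms $\e(i(g))$ and $\e(j(g))$. If all its other terms vanish, then $\varphi(s_1)\in D_{i(g)}^{-1}\theta$, $\varphi(s_n)\in\theta D_{j(g)}$, and $\varphi(s_l)=\theta$ for $1<l<n$, so the last term of $\psi_n(g)$ vanishes. Otherwise they contribute at least $2$. In both cases
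\[
\|g\|+\psi_n(g)\le\sum_{l=1}^n\big(\|s_l\|+\psi_1(s_l)\big)\le kn.
\]

Conversely, let $g$ belong to the right-hand side. If $\|g\|\le(k-6)n$, write $g$ as a $T$-word of length exactly $(k-6)n$ and cut it into $n$ equal blocks. Otherwise $\|g\|\ge2k+n$. We can then write $\|g\|=\ell_1+\dots+\ell_n$ with odd $\ell_l\in[1,k]$, where $\ell_1=k-\e(i(g))$ and $\ell_n=k-\e(j(g))$.

We choose $q_1,\dots,q_n\in\theta\langle r\rangle$ with product $\varphi(g)$. If $\ell_l=k$ for all $1<l<n$, then the hypothesis gives $\varphi(g)=x^{-1}\theta^ny$ with $x\in D_{i(g)}$ and $y\in D_{j(g)}$. Take $q_1=x^{-1}\theta$, $q_n=\theta y$, and $q_l=\theta$ for the other $l$. If instead $\ell_p\le k-2$ for some $1<p<n$, take $q_l=\theta$ for all $l\ne p$, and let the product determine $q_p$.

Put $v_0:=g$. Lemma \ref{Lem:cut} gives successively $v_{l-1}=s_lv_l$, for $1\le l<n$, with
\[
\|s_l\|=\ell_l,\qquad\|v_l\|=\ell_{l+1}+\dots+\ell_n,\qquad\varphi(s_l)=q_l,\qquad j(s_l)=i(v_l)=0.
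\]
Put $s_n:=v_{n-1}$. By \eqref{Eq:type} we have $i(s_1)=i(g)$ and $j(s_n)=j(g)$, and $i(s_l)=0$ whenever $l>1$ and $\ell_l>k-6$. It follows that every $s_l$ belongs to $S_{\alpha\beta}$.
\end{proof}

\begin{lemma}\label{Lem:many}
Let $E_m:=\{g:\ \|g\|=m,\ i(g)=1,\ j(g)=2,\ \varphi(g)=\theta r^{-2}\}$. Then $\#E_m/\Lambda^m$ is bounded away from zero for large odd $m$.
\end{lemma}

\begin{proof}
Given $h\in\G$, choose $x,x'\in\{o,a\}$ with $i(xhx')=j(xhx')=0$. Then choose $0\le l\le7$ such that $g_h:=c\,a^l\,c\,xhx'\,c$ has $\varphi(g_h)\in\{r^{-2},\theta r^{-2}\}$. There is an integer $C\ge1$, independent of $h$, with $\big|\|g_h\|-\|h\|\big|\le C$.

For all $p\ge0$ we have $i(c^pg_h)=1$ and $j(c^pg_h)=2$. The length $\|c^pg_h\|$ changes by $1$ when $p$ does. Since $i(c^{-p})\ne i(g_h)$, \eqref{Eq:type} gives $\|c^pg_h\|\ge\|g_h\|+p-2C_0$. So if $\|h\|=m-C$, then $\|c^pg_h\|=m$ for some $0\le p\le2C+2C_0$. As $m$ is odd, $c^pg_h\in E_m$. This defines a map with uniformly bounded fibres from the $T$-sphere of radius $m-C$ to $E_m$, and the claim follows from Section \ref{Sec:PS}.
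\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:example}]
We show that one of the four sets $S_{\alpha\beta}$ has the required property. By Lemma \ref{Lem:powers} they all have growth rate $\lambda=\Lambda^k$. For $n\ge k$ consider
\[
\Delta_n:=\#S_{11}^n-\#S_{10}^n-\#S_{01}^n+\#S_{00}^n.
\]
An element $g$ contributes only if its membership in $S_{\alpha\beta}^n$ depends on both $\alpha$ and $\beta$. By Lemma \ref{Lem:powers}, this requires $\{i(g),j(g)\}=\{1,2\}$ and $\|g\|=kn-4$. Inversion exchanges the two possibilities, so suppose that $i(g)=1$ and $j(g)=2$. Then $g\in S_{\alpha\beta}^n$ if and only if
\[
\theta^{-n}\varphi(g)\in\{1,r^{-3^n\alpha}\}\cdot\{1,r^\beta\}.
\]
For $(\alpha,\beta)=(1,1),(1,0),(0,1),(0,0)$ these sets are
\begin{align*}
&\{1,r^{-1},r\},&&\{1,r^{-1}\},&&\{1,r\},&&\{1\}&&\text{if $n$ is even},\\
&\{1,r^{-3},r,r^{-2}\},&&\{1,r^{-3}\},&&\{1,r\},&&\{1\}&&\text{if $n$ is odd}.
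\end{align*}
Hence $\Delta_n=0$ for even $n$, and $\Delta_n=2\,\#E_{kn-4}$ for odd $n$. By Lemma \ref{Lem:many}, $\Delta_n/\lambda^n$ does not converge. So $\#S^n/\lambda^n$ does not converge for some $S=S_{\alpha\beta}$.

All elements of $S$ have odd $T$-length, so $S^n$ is the disjoint union of the $S$-spheres $\bS_n,\bS_{n-2},\dots$. Therefore the positive periodic sequence $(c_n)$ in \eqref{Eq:growth} is not constant, and $\#\bS_{n+1}/\#\bS_n$ has no limit. The assertion about strongly Markov structures follows from Lemma \ref{Lem:PF}.
\end{proof}

\end{document}
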